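\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{para}[equation]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\oV}{\overline{\mathcal{V}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\RR}{\mathfrak{R}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
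\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Bx}{Box}

\title{Equivariant analytic lattice cohomology via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of \'Agoston and N\'emethi that the equivariant analytic lattice
cohomology of a normal surface singularity with rational homology sphere link does not depend on the
resolution, and that its Euler characteristic is the equivariant geometric genus. The sublevel spaces of the
weight function are unions of convex boxes, indexed independently of the resolution. Two resolutions are
compared by an explicit map, and all homotopies run along straight lines. The same argument gives the
independence of the rectangle and the analytic reduction theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $(X,o)$ be a complex normal surface singularity, and assume that its link $M$ is a rational homology
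sphere. To a good resolution and a class $h\in H_1(M,\Z)$, \'Agoston and N\'emethi \cite{AN2} attach a weight
function on a rectangle in the lattice of exceptional cycles. Its sublevel spaces $S_n$ give a graded
$\Z[U]$--module and a graded root, which are analytic counterparts of the topological invariants of
\cite{NOSz,Nlattice}. The main theorem of \cite{AN2} (Theorems 6.2.1 and 6.4.2 there) says that these objects
depend only on $(X,o)$ and $h$, and that the Euler characteristic of the module is the equivariant geometric
genus $p_{g,h}$. The case $h=0$ is treated in \cite{AN1}.

The earlier proofs of invariance change the lattice one coordinate at a time. In \cite{AN2} one blows up a point
and shows, cube by cube and in several cases, that the projection between the two spaces $S_n$ has non-empty
contractible fibres. A Leray argument, or the theory of quasifibrations \cite{DT}, then completes the proof.
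The change of the rectangle and the reduction to fewer vertices are handled separately.

The work closest to ours is the Independence Theorem of N\'emethi and Schefler \cite[Theorem 1.4.2]{NS}.
It concerns weights given by finitely many valuations on a ring and on a module, and it says that only the
submodule cut out by the valuations matters. Its proof adds valuations one by one, and applies Quillen's
Theorem~A \cite{Q}, or quasifibrations, at each step.

\subsection{}
In this note two lattices are compared in a single step. The weight function comes from two vector spaces: a space
$\bF$ of sections of a line bundle, and a space $\bG$ of polar parts of twisted $2$--forms. Subspaces
$A\subset\bF$ and $B\subset \bG$ determine a box, consisting of the real cycles that lie above the poles of $B$
and below the zeros of $A$. We show that $S_n$ is the union of the boxes with $\codim A-\dim B\leq n$.
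Given a second resolution, send a cycle $l$ to the pole cycle, on the second resolution, of the forms whose poles
on the first one are bounded by $l$. This map sends each box into the box with the same label. Since boxes are
convex, it is a homotopy equivalence on every $S_n$. There are no fibres to study, and no theorem of homotopy
theory is needed.

Several ingredients are taken from earlier work. The Combinatorial Duality Property, its verification by
multiplying a section with a form, and the formula (\ref{eq:cube}) for the weight of a cube go back to
\cite{AN1,AN2}; we include their proofs. The principle that the invariant should depend only on the underlying
modules, and not on the valuations, is that of \cite{NS}. The straight-line argument is the convex case of the
classical carrier lemma, cf.\ \cite[\S10]{Bj}. What we add is the covering by boxes and the comparison map.

\subsection{}
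Section 2 fixes the terminology. Section 3 contains the core of the proof, in the language of linear algebra.
Section 4 states the classical facts on surfaces that we use. The main theorem is stated and proved in section 5
(Theorem \ref{th:main}), and section 6 derives the reduction theorem. No result of \cite{AN1,AN2,NS} is used in
the proofs.

\section{Preliminaries. Weighted cubical complexes}

\subsection{Lattice cohomology and graded roots} \cite{NOSz,Nlattice}

\begin{para}{\bf Cubes.}
Let $L=\Z^{\cV}$ be a lattice with a finite basis $\{E_v\}_{v\in\cV}$. We order $L\otimes\R$ coordinatewise, and
write $E_I=\sum_{v\in I}E_v$ for $I\subset \cV$. For $l\in L$, the cube $(l,I)$ is the set
$\{x: l\leq x\leq l+E_I\}$. For $c\in L_{\geq0}$ put $R(0,c)=\{x\in L\otimes \R:0\leq x\leq c\}$.
We also allow $c=\infty$, which gives the first quadrant. An \emph{increasing path} from $0$ to $c\in L_{\geq 0}$
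is a union of edges $[x_i,x_{i+1}]$ with $x_0=0$, $x_t=c$ and $x_{i+1}=x_i+E_{v(i)}$ (a single point if $c=0$).
\end{para}

\begin{para}{\bf The invariants.}
Let $T$ be a union of cubes, and let $w_0$ be a $\Z$--valued function on its lattice points, with a minimum $m$.
The weight $w(\square)$ of a cube is the largest value of $w_0$ at its vertices, and $S_n$ is the union of the
cubes of $T$ of weight at most $n$. The lattice cohomology is
\[
\bH^q(T,w)=\bigoplus_{n\geq m}H^q(S_n,\Z).
\]
The $n$-th summand has degree $2n$, and $U$ acts by restriction from $S_{n+1}$ to $S_n$. Reduced cohomology
gives $\bH^q_{red}(T,w)$ in the same way. If $\bH^*_{red}(T,w)$ has finite rank, one sets
\[
eu(\bH^*(T,w))=-m+\sum_q(-1)^q\rank_\Z\bH^q_{red}(T,w).
\]
The graded root $\RR(T,w)$ has a vertex of degree $n$ for each component of $S_n$, joined by an edge to the
component of $S_{n+1}$ that contains it.
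\end{para}

\begin{para}\label{p:equiv}{\bf Equivalences.}
A continuous map $T\to T'$ between two such weighted spaces will be called an \emph{equivalence} if it restricts
to a homotopy equivalence $S_n\to S'_n$ for every $n$. These restrictions commute with the inclusions. Hence an
equivalence induces isomorphisms of the graded $\Z[U]$--modules $\bH^*$ and $\bH^*_{red}$ and of the graded roots,
and it preserves $m$ and $eu$.
\end{para}

\begin{para}{\bf Counting cubes} (cf.\ \cite{NJEMS}).
Let $T$ be compact and contractible, so that its topological Euler characteristic is $\chi(T)=1$. A cube
$\square\subset T$ is missing from $S_n$ for exactly $w(\square)-m$ values $n\geq m$. Therefore
\begin{equation}\label{eq:eu}
eu(\bH^*(T,w))=-m+\sum_{n\geq m}\big(\chi(S_n)-\chi(T)\big)=\sum_{\square\subset T}(-1)^{\dim\square+1}w(\square).
\end{equation}
\end{para}

\section{Combinatorial lattice cohomology of order systems}

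\subsection{Order systems}
Throughout this section $\bF$ and $\bG$ are fixed vector spaces over a field, with $\dim\bG<\infty$.

\begin{definition}\label{def:sys}
An \emph{order system} on $(\bF,\bG)$ consists of a finite set $\cV$ and two maps
\[
a:\bF\to(\Z_{\geq0}\cup\{\infty\})^{\cV},\qquad b:\bG\to(\Z_{\geq0})^{\cV},
\]
such that the sets
\[
F(l)=\{s\in\bF: a(s)\geq l\},\qquad G(l)=\{\omega\in\bG: b(\omega)\leq l\}
\]
have the following properties for all $l\in L_{\geq 0}=(\Z_{\geq0})^{\cV}$ and $v\in\cV$:

(i) $F(l)$ and $G(l)$ are linear subspaces, and $\codim F(l)<\infty$;

(ii) $F(l+E_v)=F(l)$ or $G(l+E_v)=G(l)$.
\end{definition}

In the application, $a$ records orders of zeros and $b$ records orders of poles. Condition (ii) is the
Combinatorial Duality Property of \cite{AN1}. Note that $F$ is decreasing, $G$ is increasing, and $F(0)=\bF$.

For a subspace $B\subset\bG$, let $b(B)\in L_{\geq 0}$ be the coordinatewise maximum of $b$ on $B$. It is finite,
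since by (i) it equals the maximum over a basis of $B$. A rectangle $R=R(0,c)$ is \emph{admissible} if
$c\geq b(\bG)$, that is, if $G(c)=\bG$ or $c=\infty$. On such a rectangle we use the weight function
\begin{equation}\label{eq:w}
w_0(l)=\codim F(l)-\dim G(l),
\end{equation}
which is bounded below by $-\dim\bG$.

\subsection{The covering by boxes}
For subspaces $A\subset\bF$ and $B\subset\bG$ define
\[
\Bx(A,B)=\{x\in R\,:\, b(\omega)\leq x\leq a(s)\ \text{ for all } s\in A,\ \omega\in B\}.
\]
This set is either empty or a product of closed intervals with integral or infinite ends. So it is convex, and it
is a union of cubes. For a lattice point $l\in R$,
\begin{equation}\label{eq:inbox}
l\in\Bx(A,B)\iff A\subset F(l)\ \text{ and }\ B\subset G(l).
\end{equation}

\begin{lemma}\label{lem:box}
For every cube $(l,I)\subset R$ and every $n\in\Z$,
\begin{gather}
w((l,I))=\codim F(l+E_I)-\dim G(l),\label{eq:cube}\\
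S_n=\bigcup_{\codim A-\dim B\,\leq\, n}\Bx(A,B).\label{eq:cover}
\end{gather}
\end{lemma}

\begin{proof}
The inequality $\leq$ in (\ref{eq:cube}) holds because $F$ decreases and $G$ increases. Choose $J\subset I$ maximal
with $G(l+E_J)=G(l)$, and put $x=l+E_J$. For $v\in I\setminus J$ we have $G(x+E_v)\neq G(x)$, so
$F(x+E_v)=F(x)$ by (ii). Hence
\[
F(l+E_I)=F(x)\cap\bigcap_{v\in I\setminus J}F(x+E_v)=F(x),
\]
and the right hand side of (\ref{eq:cube}) is the weight of the vertex $x$.

A cube $(l,I)\subset S_n$ lies in $\Bx(F(l+E_I),G(l))$, and by (\ref{eq:cube}) this box occurs in
(\ref{eq:cover}). Conversely, by (\ref{eq:inbox}) all lattice points of $\Bx(A,B)$, and hence all its cubes, have
weight at most $\codim A-\dim B$.
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{th:comp}
Let $(\cV,a,b)$ and $(\cV',a',b')$ be order systems on $(\bF,\bG)$, with admissible rectangles $R$ and $R'$.
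Assume that for all $s\in\bF$ and $\omega\in\bG$
\begin{equation}\label{eq:same}
b(\omega)\leq a(s)\iff b'(\omega)\leq a'(s).
\end{equation}
Then there is an equivalence $f:R\to R'$.
\end{theorem}

\begin{proof}
Objects belonging to the second system carry a prime. For a lattice point $l\in R$ set
\[
f(l)=b'(G(l)).
\]
This lattice point lies in $R'$, as $0\leq f(l)\leq b'(\bG)$, and by definition $G(l)\subset G'(f(l))$.
If $s\in F(l)$, then every $\omega\in G(l)$ satisfies $b(\omega)\leq l\leq a(s)$, and so $b'(\omega)\leq a'(s)$.
Taking the maximum over $\omega$ gives $f(l)\leq a'(s)$. Thus also $F(l)\subset F'(f(l))$. By (\ref{eq:inbox}),
$f$ sends the lattice points of $\Bx(A,B)$ into $\Bx'(A,B)$, for all $A$ and $B$.

Extend $f$ to each cube $(l,I)\subset R$ by multilinear interpolation:
\[
f\Big(l+\sum_{v\in I}t_vE_v\Big)=\sum_{J\subset I}\ \prod_{v\in J}t_v\prod_{v\in I\setminus J}(1-t_v)\cdot f(l+E_J),
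\qquad 0\leq t_v\leq 1.
\]
These formulas agree on common faces, and each value is a convex combination of the values at the vertices.
Since boxes are convex unions of cubes, we obtain a continuous map $f:R\to R'$ with
\begin{equation}\label{eq:carry}
f(\Bx(A,B))\subset\Bx'(A,B)\quad\text{for all $A$ and $B$}.
\end{equation}
Exchanging the two systems gives a map $f':R'\to R$ with the same property. By (\ref{eq:cover}),
$f(S_n)\subset S'_n$ and $f'(S'_n)\subset S_n$.

Every box that contains $x$ also contains $f'(f(x))$, and hence the segment between these two points. So, by
(\ref{eq:cover}), the homotopy $(1-t)x+tf'(f(x))$ from the identity to $f'\circ f$ preserves every $S_n$.
The same applies to $f\circ f'$ and $S'_n$.
\end{proof}

\begin{remark}
(a) Any continuous map satisfying (\ref{eq:carry}) is linearly homotopic to $f$ on each $S_n$. Hence it is an
equivalence and induces the same isomorphisms. An example is the inclusion of one admissible rectangle in another.

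(b) In \cite{NS} one has an algebra $\cO$, a module $P$, a finite family of valuations $\mathfrak v$ on $\cO$ with
extensions $\mathfrak v^P$ to $P$, and the submodule $N=\{\mathfrak v^P\geq0\}$. Take $\bF=\cO$, $\bG=P/N$,
$a=2\mathfrak v$ and $b=\max\{0,-2\mathfrak v^P\}$. Condition (ii) holds by parity, and $b(\omega)\leq a(s)$ means
that $s\omega=0$ in $P/N$. So Theorem \ref{th:comp} also yields the Independence Theorem of \cite{NS}, with the
weights taken on the first quadrant.
\end{remark}

\subsection{The Euler characteristic}

\begin{proposition}[cf.\ {\cite[Theorem 5.2.1]{AN1}}]\label{prop:eu}
Let $c\geq b(\bG)$ be finite, and let $T$ be either $R(0,c)$ or an increasing path from $0$ to $c$. Then
$eu(\bH^*(T,w))=\dim\bG$.
\end{proposition}

\begin{proof}
By (\ref{eq:eu}) and (\ref{eq:cube}),
\[
eu(\bH^*(T,w))=\sum_{(l,I)\subset T}(-1)^{|I|}\dim G(l)-\sum_{(l,I)\subset T}(-1)^{|I|}\codim F(l+E_I).
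\]
In the first sum fix the lowest vertex $l$. Then $I$ runs over all subsets of $\{v:[l,l+E_v]\subset T\}$. The
signs cancel unless this set is empty, which happens exactly for $l=c$. In the second sum fix the highest vertex
$l+E_I$. In the same way the signs cancel unless this vertex is $0$. What remains is
$\dim G(c)-\codim F(0)=\dim \bG$.
\end{proof}

\section{Preliminaries on resolutions and line bundles}

\subsection{Natural line bundles}\label{ss:nat}
From now on $(X,o)$ is a normal surface singularity whose link $M$ is a rational homology sphere, and $X$ is a
small contractible Stein representative. Let $\phi:\tX\to X$ be a good resolution, with exceptional curve
$E=\bigcup_{v\in\cV}E_v$. The assumption on $M$ implies that each $E_v$ is isomorphic to $\mathbb P^1$.

Let $L=H_2(\tX,\Z)$ be the lattice of exceptional cycles. The intersection form identifies $L'=H^2(\tX,\Z)$ with
a lattice of rational cycles containing $L$. Restriction to $M$ identifies $L'/L$ with
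$H:=H^2(M,\Z)\simeq H_1(M,\Z)$. For $h\in H$, let $r_h\in L'$ be the representative of $h$ with all coefficients
in $[0,1)$.

A line bundle on $\tX$ is \emph{natural} if some positive power of it is isomorphic to $\cO_{\tX}(l)$ with
$l\in L$. Up to isomorphism, each $l'\in L'$ is the first Chern class of exactly one natural line bundle, denoted by
$\cO_{\tX}(l')$, see \cite{NGr}. The equivariant geometric genus is $p_{g,h}=h^1(\tX,\cO_{\tX}(-r_h))$.

\subsection{Classical theorems}\label{ss:facts}
We use the following standard facts, see e.g.\ \cite{Book}. Here $\cN$ is a line bundle on $\tX$, and
$l\in L_{\geq 0}$. For $l=0$ the cohomology of $\cN|_l$ is zero by convention.

(A) \emph{Generalized Grauert--Riemenschneider vanishing.} If all coefficients of the rational cycle $c_1(\cN)$ lie
in $[0,1)$, then $H^1(\tX,\Omega^2_{\tX}\otimes\cN)=0$.

(B) \emph{Serre duality.} $h^1(\cN|_l)=h^0\big((\Omega^2_{\tX}\otimes\cN^{-1})(l)|_l\big)$.

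(C) \emph{Formal functions.} $h^1(\tX,\cN)$ is finite and equals $\max_l h^1(\cN|_l)$.

(D) \emph{Factorization.} Any two good resolutions are dominated by a third one, obtained from each of them by
finitely many blow ups of points lying over $o$.

\section{The analytic lattice cohomology and its invariance}

\subsection{Definition and main theorem}
Fix $h\in H$ and put $\cL=\cO_{\tX}(-r_h)$. The weight function of \cite{AN2} is defined for $l\in L_{\geq0}$ by
\begin{equation}\label{eq:wan}
w_0(l)=\hh(l)-h^1(\cL|_l),\qquad\text{where}\quad \hh(l)=\dim\frac{H^0(\tX,\cL)}{H^0(\tX,\cL(-l))}.
\end{equation}
It is considered on a rectangle $R=R(0,c)$ such that
\begin{equation}\label{eq:c}
h^1(\cL|_c)=p_{g,h}\quad\text{or}\quad c=\infty.
\end{equation}
In \cite{AN2} this condition is written as $c\geq Z_{coh,h}$.

\begin{theorem}[\'Agoston--N\'emethi]\label{th:main}
Assume that the link is a rational homology sphere, and let $h\in H$.

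(a) The weighted rectangles given by any two choices of $(\phi,c)$ are equivalent in the sense of \ref{p:equiv}.
In particular, the graded $\Z[U]$--module $\bH^*_{an,h}(X,o):=\bH^*(R,w)$, the graded root
$\RR_{an,h}(X,o):=\RR(R,w)$ and the homotopy types of the spaces $S_n$ depend only on $(X,o)$ and $h$.

(b) $S_n$ is contractible for $n\gg0$, the group $\bH^*_{red}(R,w)$ is finitely generated, and
\[
eu(\bH^*_{an,h}(X,o))=p_{g,h}.
\]
If $c$ is finite, then also $eu(\bH^*(\gamma,w))=p_{g,h}$ for every increasing path $\gamma$ from $0$ to $c$.
\end{theorem}

To prove it we only have to check the hypotheses of section 3.

\subsection{The order system of a resolution}
Put $\cK=\Omega^2_{\tX}\otimes\cL^{-1}$ and
\[
\bF=H^0(\tX,\cL),\qquad \bG=\Big(\bigcup_{l\geq0}H^0(\tX,\cK(l))\Big)\Big/H^0(\tX,\cK).
\]
For $s\in\bF$ and $\omega\in\bG$ set
\[
a(s)_v=\ord_{E_v}s,\qquad b(\omega)_v=\max\{0,-\ord_{E_v}\omega\}.
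\]
Orders are computed in local trivializations of $\cL$ and $\cK$. We use the same letter for a class in $\bG$ and
for a representative, since $b(\omega)$ does not depend on this choice. The product $s\omega$ is a meromorphic
$2$--form with poles only along $E$. Orders add under multiplication and $a(s)\geq 0$, so
\begin{equation}\label{eq:rel}
b(\omega)\leq a(s)\iff s\omega\ \text{ is holomorphic on }\tX.
\end{equation}

\begin{lemma}\label{lem:sys}
We have $\dim\bG=p_{g,h}$, and $(\cV,a,b)$ is an order system on $(\bF,\bG)$. Its weight function is
(\ref{eq:wan}), and its admissible rectangles are those satisfying (\ref{eq:c}).
\end{lemma}

\begin{proof}
The sets $F(l)=H^0(\cL(-l))$ and $G(l)=H^0(\cK(l))/H^0(\cK)$ are subspaces, and
$\codim F(l)=\hh(l)\leq h^0(\cL|_l)<\infty$. Since $c_1(\cL^{-1})=r_h$, fact (A) gives $H^1(\cK)=0$. From the
sequence $0\to\cK\to\cK(l)\to\cK(l)|_l\to0$ and (B) we get
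\[
\dim G(l)=h^0(\cK(l)|_l)=h^1(\cL|_l).
\]
By (C), $\dim\bG=p_{g,h}$. This proves everything except condition (ii).

Suppose that $s\in F(l)\setminus F(l+E_v)$ and $\omega\in G(l+E_v)\setminus G(l)$. Then $s\omega$ is a section of
$\Omega^2_{\tX}(E_v)$, and as a form it has order $l_v-(l_v+1)=-1$ along $E_v$. Its residue is a non-zero
holomorphic $1$--form on $E_v\simeq\mathbb P^1$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:bir}
For any two good resolutions, the spaces $\bF$ and the spaces $\bG$ can be identified in such a way that
(\ref{eq:same}) holds.
\end{lemma}

\begin{proof}
By (D) it is enough to consider the blow up $\pi:\tX'\to\tX$ of a point $p\in E$, with exceptional curve $C$.
The cycle $\pi^*r_h$ has class $h$, because $\pi$ is the identity near $M$. Its coefficients on the strict
transforms are those of $r_h$, and its coefficient on $C$ is the sum of at most two of them. Hence
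$r'_h=\pi^*r_h-\epsilon C$ with $\epsilon\in\{0,1\}$. The bundle $(\pi^*\cL)(\epsilon C)$ is natural and has Chern
class $-r'_h$. Therefore we may write
\[
\cL'=(\pi^*\cL)(\epsilon C),\qquad \Omega^2_{\tX'}=(\pi^*\Omega^2_{\tX})(C),\qquad
\cK'=(\pi^*\cK)((1-\epsilon)C).
\]
Each of these three relations has the form $\cN'=(\pi^*\cN)(kC)$ with $k\geq0$. In this situation a section over
$X\setminus\{o\}$ extends to a holomorphic section of $\cN$ if and only if it extends to one of $\cN'$:
pull back in one direction, and apply Hartogs' theorem at $p$ in the other. The same holds for meromorphic
extensions, by applying pull-back and Hartogs' theorem to the bundles $\cN(l)$.

Thus restriction to $X\setminus\{o\}$ identifies the two spaces $\bF$ and the two spaces $\bG$. Moreover, a product
$s\omega$ is holomorphic on $\tX$ if and only if it is holomorphic on $\tX'$. Now apply (\ref{eq:rel}).
\end{proof}

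\subsection{Proof of Theorem \ref{th:main}}
By Lemmas \ref{lem:sys} and \ref{lem:bir}, two choices of $(\phi,c)$ give two order systems on the same pair
$(\bF,\bG)$, with admissible rectangles, for which (\ref{eq:same}) holds. So (a) follows from Theorem \ref{th:comp}.

By (a) we may take $c$ finite in (b). Then $R$ is a finite complex and $S_n=R$ for $n\gg0$, which gives the first
two assertions. Both Euler characteristics equal $\dim\bG=p_{g,h}$ by Proposition \ref{prop:eu}. \qed

\begin{remark}
Take $c=\infty$ and form the alternating sum of (\ref{eq:cube}) over $I\subset\cV$. The terms $\dim G(l)$ cancel, so
\[
\sum_I(-1)^{|I|+1}w((l,I))=\sum_I(-1)^{|I|+1}\hh(l+E_I).
\]
The right hand side is by definition the coefficient of $\mathbf t^{l+r_h}$ in the analytic Poincar\'e series.
This recovers the formula of \cite[\S6.5]{AN2}.
\end{remark}

\section{Reduction to fewer vertices}

\subsection{}
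Following \cite{AN2}, call $\oV\subset\cV$ a \emph{$B_{an}$--set} if every holomorphic $2$--form on
$\tX\setminus E$ with at most simple poles along the curves $E_v$, $v\in\oV$, is holomorphic on $\tX$.
Take a finite $c$ as in (\ref{eq:c}), and write $c=\bar c+c^*$ with $\bar c$ supported on $\oV$ and $c^*$ on
$\cV\setminus\oV$. On the rectangle $\overline R=R(0,\bar c)\subset\R^{\oV}$ consider the weight function
\[
\overline w_0(\bar l)=\hh(\bar l)-h^1(\cL|_{\bar l+c^*}).
\]

\begin{theorem}[{\cite[\S9]{AN2}}]
If $\oV$ is a $B_{an}$--set, then $(R,w)$ and $(\overline R,\overline w)$ are equivalent. In particular,
$\bH^*_{an,h}(X,o)\simeq\bH^*(\overline R,\overline w)$ as graded $\Z[U]$--modules.
\end{theorem}

\begin{proof}
Let $\bar a$ and $\bar b$ consist of the $\oV$--coordinates of $a$ and $b$. Since $a\geq0$ and $b\leq c$, the
associated filtrations are $\overline F(\bar l)=F(\bar l)$ and $\overline G(\bar l)=G(\bar l+c^*)$. So (i) holds,
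$\overline R$ is admissible, and the weight function (\ref{eq:w}) is $\overline w_0$.

If (ii) failed at $\bar l$ and $v\in\oV$, then, as in Lemma \ref{lem:sys}, some product $s\omega$ would have a
pole of order exactly one along $E_v$ and no pole along the other curves of $\oV$. The $B_{an}$ property excludes this.

Finally, $\bar b(\omega)\leq\bar a(s)$ means that $s\omega$ has no pole along the curves of $\oV$. By the $B_{an}$
property and (\ref{eq:rel}), this is equivalent to $b(\omega)\leq a(s)$. Hence Theorem \ref{th:comp} applies.
\end{proof}

\end{document}
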